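\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Jewett--Krieger theorem along primes]{Kolmogorov Systems and a Jewett--Krieger Theorem along Primes and Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Kolmogorov system has a strictly ergodic model in which all orbits equidistribute, uniformly, along the primes and along every non-constant integer polynomial. More generally, any strictly ergodic model of the Pinsker factor of an ergodic system extends to a strictly ergodic model of the whole system, in which the Pinsker factor determines these averages at every point. In particular, an ergodic system has a strictly ergodic model satisfying a prime number theorem whenever its Pinsker factor has one.
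\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A \emph{topological dynamical system} (TDS) $(X,T)$ consists of a compact metric space and a homeomorphism of it. It is \emph{strictly ergodic} if it is minimal and carries exactly one invariant probability measure. It is then a \emph{model} of every measure preserving system to which this measure makes it isomorphic. Jewett \cite{J} and Krieger \cite{Kr72} proved that every ergodic system has a strictly ergodic model. Thus, in suitable coordinates, Birkhoff's theorem holds at every point for all continuous functions.

Bourgain \cite{B} and Wierdl \cite{Wi} showed that ergodic averages of bounded functions along polynomials and along the primes converge almost everywhere. A TDS is said to \emph{satisfy a prime number theorem} (PNT) if
\[
\lim_{N\to\infty}\frac1{\pi(N)}\sum_{p\le N}f(T^px)
\]
exists for every $f\in C(X)$ and \emph{every} $x\in X$. Eisner \cite[Question 1.2]{E} asked for which systems such everywhere convergence holds. Sarnak asked for a dynamical condition that implies it (see \cite[Section 1]{FKL}).

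A PNT is known for rotations, for nilsystems \cite{GT,E}, for automatic sequences \cite{Mu}, for uniquely ergodic analytic skew products \cite{KLR}, and for some Toeplitz shifts \cite{FKL}; see \cite{KLR} for a longer list. All of these have zero entropy. In the other direction, a PNT can fail in a strictly ergodic system \cite{P,KLR,FKL}. Fr\k aczek, Kanigowski and Lema\'nczyk \cite{FKL} conjectured that every aperiodic ergodic system has a strictly ergodic model in which it fails. One therefore cannot expect a measure-theoretic property to force a PNT in all models, and the isomorphism-invariant form of the question is the following.

\medskip
\noindent{\bf Model problem:} {\em Which ergodic systems have a strictly ergodic model in which the averages along the primes, and along polynomials, converge at every point?}
\medskip

We solve this problem for all systems of completely positive entropy, and we show that in general it is enough to find such a model for the Pinsker factor. Only the growth of the averaging sets matters. For a non-empty finite set $F\subset\Z$, put
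\[
\|F\|=\max_{t\in F}|t|,\qquad A_Ff=\frac1{|F|}\sum_{t\in F}f\circ T^t .
\]
We call a family $\cF$ of such sets \emph{tempered} if, for some $C\ge1$,
\[
\|F\|\le(1+|F|)^C\quad(F\in\cF),\qquad
\#\{F\in\cF:\|F\|\le N\}\le N^C\quad(N\ge2).
\]
For example, the initial segments of a strictly increasing integer sequence of polynomial growth form a tempered family.

\begin{thm}\label{thm-A}
Let $\mathbf X$ be an ergodic system, let $(\Omega,S)$ be any strictly ergodic model of its Pinsker factor, and let $\cF_1,\cF_2,\dots$ be tempered families. Then there are a strictly ergodic model $(X,T)$ of $\mathbf X$ and a continuous factor map $\Pi\colon X\to\Omega$, representing the Pinsker factor, with the following property. For every $f\in C(X)$, the conditional expectation $\EE(f\mid\Omega)$ has a version $Ef\in C(\Omega)$, and for every $i$,
\begin{equation}\label{eq-main}
\lim_{F\in\cF_i,\ |F|\to\infty}\ \sup_{x\in X}\bigl|A_Ff(x)-A_F(Ef)(\Pi x)\bigr|=0 .
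\end{equation}
\end{thm}

We give two applications. Recall that a \emph{Kolmogorov system} is an ergodic system with trivial Pinsker factor. We write $\boldsymbol\mu$ for the M\"obius function.

\begin{thm}\label{thm-K}
Every Kolmogorov system has a strictly ergodic model $(X,T)$, with invariant measure $\mu$, such that for all $f\in C(X)$, all non-constant $q\in\Z[n]$ and all real $c\ge1$, the averages
\[
\frac1{\pi(N)}\sum_{p\le N}f(T^{q(p)}x),\qquad
\frac1N\sum_{n\le N}f(T^{q(n)}x),\qquad
\frac1N\sum_{n\le N}f(T^{\lfloor n^c\rfloor}x)
\]
converge to $\int f\,d\mu$ uniformly in $x$. Moreover, $\frac1N\sum_{n\le N}\boldsymbol\mu(n)f(T^{q(n)}x)\to0$ uniformly in $x$.
\end{thm}

This includes non-Bernoulli examples such as the $T,T^{-1}$ system \cite{Ka}.

\begin{thm}\label{thm-PNT}
If the Pinsker factor of an ergodic system has a strictly ergodic model satisfying a PNT, then so does the system itself.
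\end{thm}

\begin{cor}\label{cor-ex}
An ergodic system has a strictly ergodic model satisfying a PNT if its Pinsker factor has discrete spectrum, is a nilsystem, or is isomorphic to a uniquely ergodic analytic skew product as in \cite{KLR}.
\end{cor}

For systems of zero entropy Theorem~\ref{thm-A} is a tautology, and we do not treat the model problem for them. Nor do we prove the converse of Theorem~\ref{thm-PNT}.

The closest earlier results are the following. When the only family is that of the intervals $[1,N]$, the existence of a strictly ergodic model over $(\Omega,S)$ is a case of Weiss's relative Jewett--Krieger theorem \cite{We}. Derrien and Lesigne \cite{DL} used the Pinsker factor to study almost everywhere convergence of polynomial averages. Downarowicz and Serafin \cite{DS19,DS20} built subshifts of positive entropy that are uncorrelated to a given bounded aperiodic sequence, and strictly ergodic ones for which this holds uniformly. They concatenate blocks and discard the bad ones, which are rare by a large deviation estimate. We use this idea as well.

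Two difficulties arise in our setting. The averaging sets have density zero, so a change of generator on a set of tiny measure can alter an entire average. Also, the isomorphism class is prescribed, and the Kolmogorov property comes with no rate and no large deviation bound. We create such a bound by resampling the process at the rare times when the remote past predicts it too well. We then remove the remaining exceptional blocks one scale at a time, in a way that preserves the bound. The first step is similar in spirit to the construction of uniformly predictable generators in \cite{KKW}, and the second to the resampling algorithm of \cite{MT}. Resampling needs outside randomness, which we absorb using Austin's weak Pinsker theorem \cite{A} and Thouvenot's relative isomorphism theory \cite{Th}.

Section~\ref{sec-pre} collects background and four short lemmas. Section~\ref{sec-res} contains the resampling result. Theorem~\ref{thm-A} is proved in Section~\ref{sec-proof}, and the applications are derived in Section~\ref{sec-ex}.

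\section{Preliminaries}\label{sec-pre}

All measure preserving systems are invertible and act on Lebesgue probability spaces. Entropy is denoted by $h(\cdot)$, and $H(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta)$. Intervals are intervals of integers unless we say otherwise.

\subsection{Bernoulli splittings}

Bernoulli systems may have infinite entropy. They are classified by their entropy, and countable products of them are Bernoulli \cite{O}. Mixing Markov chains with finitely many states are Bernoulli \cite{FO}.

An ergodic system $\mathbf Z$ of finite entropy is generated by a finite-valued stationary process $(\gamma_t)$, and $\bigcap_t\sigma(\gamma_s:s\le t)$ is its Pinsker algebra. If $\mathbf B$ is Bernoulli, then $\mathbf Z\times\mathbf B$ has the same Pinsker factor as $\mathbf Z$. See \cite{G} for these facts.

\begin{thm}[Austin \cite{A}]\label{thm-Austin}
An ergodic system of positive entropy is isomorphic to $\mathbf Z\times\mathbf B$, where $h(\mathbf Z)<\infty$ and $\mathbf B$ is a non-trivial Bernoulli system.
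\end{thm}

\begin{thm}[Thouvenot \cite{Th}]\label{thm-Thouvenot}
Let $\mathbf Z$ be ergodic of finite entropy and let $\mathbf B$ be Bernoulli. Every factor of $\mathbf Z\times\mathbf B$ that contains $\mathbf Z$ is isomorphic, over $\mathbf Z$, to $\mathbf Z\times\mathbf B'$ for some Bernoulli (possibly trivial) system $\mathbf B'$.
\end{thm}

Thouvenot works with finite partitions. The form above, in which $h(\mathbf B)$ may be infinite, follows as usual from the stability of relative Bernoullicity under limits of partitions and under increasing unions. See also the account of this theory in \cite{A}.

\subsection{Filtrations and tests}

Fix a strictly ergodic TDS $(\Omega,S)$ with invariant measure $\nu$, which has full support. We work on ergodic systems $(V,\PP,\tau)$ equipped with a factor map $\omega\colon V\to\Omega$. A \emph{process} is a sequence $y_t=y_0\circ\tau^t$, $t\in\Z$. A \emph{filtration} is an increasing sequence of $\sigma$-algebras such that
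\[
\cG_{t+1}=\tau^{-1}\cG_t,\qquad \bigcap_{t\in\Z}\cG_t=\sigma(\omega)\pmod{\PP}.
\]
A process $y$ is \emph{adapted} if $y_t$ is $\cG_t$-measurable.

Let $(\zeta_t)$ be a process independent of $V$, with trivial past tail, and let $c\in\Z$. Then $\cG_{t+c}\vee\sigma(\zeta_s:s\le t+c)$ is a filtration on the product space. To see this, apply the reverse martingale theorem to products of a function on $V$ and a function of $\zeta$.

Fix finite sets $A_1,A_2,\dots$, and put $A=\prod_iA_i$. The $i$-th coordinate of $y_t\in A$ is $y_t^i$, and the shift on $A^\Z$ is $\sigma$. Let $\cW_k$ be the set of words of length $k$ over $A_1\times\dots\times A_k$. For $w\in\cW_k$, let $1_w(y)$ be the indicator of the event that the first $k$ coordinates of $y_0,\dots,y_{k-1}$ spell $w$.

A \emph{test of order $k$} is a continuous function $u\colon\Omega\times A^\Z\to[-1,1]$ that depends on $y$ only through this word. Each test comes with a specified order $k(u)$. We write
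\[
u_t(\xi,y)=u(S^t\xi,\sigma^ty),
\]
and use the same notation when $y$ is a finite word containing the symbols that are needed.

\begin{de}
An adapted $A$-valued process $y$ is \emph{$(\lambda,\beta,G)$-balanced} for a test $u$ if, for every finite set $D\subset[0,\infty)$,
\[
\EE\Bigl(\exp\Bigl(\lambda\sum_{t\in D}u_t(\omega,y)\Bigr)\Bigm|\cG_{-G}\Bigr)\le e^{\lambda\beta|D|}\quad\text{a.s.}
\]
\end{de}

\begin{lem}\label{lem-Azuma}
Let $y$ be adapted, let $G\ge0$, and suppose that $\EE(u_0(\omega,y)\mid\cG_{-G})\le b$ a.s. Put $m=G+k(u)$. Then $y$ is $(\lambda,b+\lambda m/2,G)$-balanced for $u$, for every $\lambda>0$.
\end{lem}

\begin{proof}
Hoeffding's lemma gives
\[
\EE(e^{m\lambda u_t}\mid\cG_{t-G})\le\exp(m\lambda b+m^2\lambda^2/2),
\]
and $u_t$ is $\cG_{t+m-G}$-measurable. Hence these bounds multiply, by successive conditioning, along the part of $D$ in any one residue class modulo $m$. H\"older's inequality over the $m$ classes finishes the proof.
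\end{proof}

\subsection{Random partitions of the integers}

The \emph{$L$-renewal set} is the stationary random subset $\{\dots<a_i<a_{i+1}<\dots\}$ of $\Z$ whose gaps are independent and uniform on $[L,2L]$. The time since the last renewal point is a mixing Markov chain with finitely many states. So the $L$-renewal set defines a Bernoulli system, and its past tail is trivial.

\begin{lem}\label{lem-hits}
Let $1\le r\le L/4$, let $Q\ge1$, and let $D\subset[0,\infty)$ be finite. Let $\chi$ be the number of indices $i$ for which $D$ meets $[a_i-r,a_i+r]$. Conditionally on the renewal set in $(-\infty,-4L]$,
\[
\EE\,Q^{\chi}\le\exp(6Qr|D|/L).
\]
\end{lem}

\begin{proof}
Let $a_0$ be the first renewal point after $-4L$, and condition on it too. Since $a_0\le-2L$, only indices $i\ge1$ contribute to $\chi$. Let $\chi_i\in\{0,1\}$ be the contribution of $i$, and put
\[
d_i=\bigl|D\cap[a_{i-1}+L-r,\ a_{i-1}+2L+r]\bigr|.
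\]
Given the renewal points up to $a_{i-1}$, the probability that $\chi_i=1$ is at most $3rd_i/L$. So the conditional expectation of $Q^{\chi_i}$ is at most $\exp(3Qrd_i/L)$, and therefore
\[
\EE\prod_{i\ge1}Q^{\chi_i}\exp(-3Qrd_i/L)\le1 .
\]
The intervals defining the $d_i$ have length less than $2L$, and their left endpoints are at least $L$ apart. Thus $\sum_id_i\le2|D|$, and the lemma follows.
\end{proof}

\subsection{Labellings}

Fix the scales
\[
L_0=10^4,\qquad L_{n+1}=L_n^{20},\qquad M_n=L_n/100 .
\]
Labels will record where, and at which scale, blocks have been glued. A \emph{labelling} is a map $\kappa$ from an interval, or from $\Z$, to the non-negative integers. It is \emph{admissible} if for all $j\ge1$:
\begin{enumerate}
\item[(A1)] distinct sites with labels at least $j$ are more than $M_j$ apart;
\item[(A2)] distinct sites with label $j$, with no larger label between them, are at least $50M_j$ apart.
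\end{enumerate}
A site $c$ is \emph{free} for $\kappa$ if, for each $j\ge1$, it is at distance more than $M_j$ from all sites with label $j$.

\begin{lem}\label{lem-free}
Two admissible labellings of $[a-L_n,a+2L_n]$ with values in $[0,n]$ have a common free site in $[a,a+L_n]$.
\end{lem}

\begin{proof}
We construct real intervals $J_n\supset\dots\supset J_0$, where $J_j$ has length $20M_j$ and, for each $m>j$, lies at distance more than $M_m$ from all sites that have label $m$ in either labelling. Start with $J_n=[a,a+20M_n]$.

Suppose that $J_j$ is given and $j\ge1$. Its $M_j$-neighbourhood has length $22M_j$ and contains no label larger than $j$. By (A2), it contains at most one site of label $j$ from each labelling. After removing the closed $M_j$-neighbourhoods of these sites from $J_j$, there remains an interval of length at least $5M_j>20M_{j-1}$. We choose $J_{j-1}$ inside it. Any integer in $J_0$ is a common free site.
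\end{proof}

Let $(y,\kappa)$ be a process in which $y$ is $A$-valued and $\kappa$ is a labelling. We say that it \emph{controls $(u,F)$ at level $j$ with bound $\theta$} if, almost surely,
\[
\sum_{s\in(t+F)\cap J}u_s(\omega,y)\le\theta|F|
\]
for all $t\in\Z$ and all finite intervals $J$ such that $\kappa_s<j$ whenever $\min J<s<\max J+k(u)$.

\begin{lem}\label{lem-control}
Suppose that $\kappa$ is admissible and that $(y,\kappa)$ controls $(u,F)$ at level $j$ with bound $\theta\ge0$. If $2\|F\|\le M_j$ and $k(u)\le M_j$, then
\[
\sum_{s\in F}u_s(\omega,y)\le3\theta|F|+2k(u)\quad\text{a.s.}
\]
\end{lem}

\begin{proof}
By (A1), the interval $[-\|F\|,\|F\|+k(u)]$ contains at most two sites with label at least $j$. Discard those $s\in F$ for which such a site lies strictly between $s$ and $s+k(u)$. This removes at most $2k(u)$ points. The rest of $F$ is the intersection of $F$ with at most three disjoint intervals $J$ of the kind in the definition.
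\end{proof}

\section{Resampling result}\label{sec-res}

The next proposition passes from the scale $L_n$ to the scale $L_{n+1}$. It turns a large deviation bound into an almost sure bound for a finite list of sets, and it keeps the large deviation bound available for the next scale.

\begin{prop}\label{prop-step}
Let $n\ge0$, $r=L_n$, $L=L_{n+1}$ and $1\le k\le r$. Let $(y,\kappa)$ be a process on $V$ adapted to a filtration $\cG$, where $y$ is $A$-valued and $\kappa$ is an admissible labelling with values in $[0,n]$. Let $\cT$ be a finite set of tests of order at most $k$. Suppose that $y$ is $(\lambda_u,\beta_u,20r)$-balanced for each $u\in\cT$, and that for some numbers $\eps_u>0$,
\begin{equation}\label{eq-param}
r^{-2}\le\lambda_u\le1/k(u),\qquad 0\le\beta_u\le2\eps_u-1/r .
\end{equation}
Let $\cC$ be a finite set of pairs $(u,F)$, with $u\in\cT$ and $2\|F\|\le M_{n+1}$, such that
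\begin{equation}\label{eq-union}
27L^3\sum_{(u,F)\in\cC}\exp(-\lambda_u\eps_u|F|)\le1/L .
\end{equation}
Then, on the product of $V$ with a Bernoulli system, there are a filtration $\cG'$ and an adapted process $(y',\kappa')$ with the following properties.
\begin{enumerate}
\item The labelling $\kappa'$ is admissible, with values in $[0,n+1]$. The processes $y$ and $y'$ agree in all coordinates $i>k$, and $\PP(y_0'\ne y_0)\le1/r$.
\item The process $(y',\kappa')$ controls every $(u,F)\in\cC$ at level $n+1$ with bound $3\eps_u$. If $u\in\cT$ and $(y,\kappa)$ controls a pair $(u,F)$ at a level $j\le n$ with bound $\theta$, then $(y',\kappa')$ controls it at level $j$ with bound $\theta+1/r$.
\item The process $y'$ is $(\lambda_u/3,\beta_u+1/r,20L)$-balanced for every $u\in\cT$.
\end{enumerate}
In addition, we may arrange whichever one of the following we wish.
\begin{enumerate}
\item[(a)] If $u$ is any test of order at most $k$ and $\EE(u_0(\omega,y)\mid\cG_{-g})\le b$, then
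\[
\EE(u_0(\omega,y')\mid\cG'_{-g'})\le b+1/r,\qquad g'=\max(g+5L,20L).
\]
\item[(b)] There are $g\ge0$ and continuous functions $\varphi_w\colon\Omega\to[0,1]$, $w\in\cW_k$, such that
\[
\bigl|\EE(1_w(y')\mid\cG'_{-g})-\varphi_w(\omega)\bigr|\le1/r\quad\text{a.s.}
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the sampling law.}
Put $I=[-2r,2L+2r]$ and $I_0=[0,2L+r]$. A \emph{block} is a word indexed by $I$ over the alphabet $A_1\times\dots\times A_k\times[0,n]$. Let $Y$ be the random block read from $(y,\kappa)$ on $I$, and put $Y^t=Y\circ\tau^t$.

Take a finite continuous partition of unity $(\rho_\alpha)$ on $\Omega$ with no $\rho_\alpha$ identically zero. Choose its supports so small that
\begin{equation}\label{eq-mesh}
|u_s(\xi,z)-u_s(\xi',z)|\le\frac1{2r}
\end{equation}
for all $u\in\cT$, $s\in I_0$ and blocks $z$, whenever $\rho_\alpha(\xi)\rho_\alpha(\xi')>0$ for some $\alpha$. For $\xi\in\Omega$, define a probability distribution on blocks by
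\[
P_\xi(z)=\sum_\alpha\rho_\alpha(\xi)\,
\frac{\EE\bigl(\rho_\alpha(\omega)1_{\{Y=z\}}\bigr)}{\int\rho_\alpha\,d\nu}.
\]
It depends continuously on $\xi$. Put $\beta_u'=\beta_u+1/(2r)$, so that $\beta_u'\le2\eps_u$. Since $\omega$ is $\cG_{-20r}$-measurable, the balance of $y$ and \eqref{eq-mesh} give
\begin{equation}\label{eq-sample}
\sum_zP_\xi(z)\exp\Bigl(\lambda_u\sum_{s\in D}u_s(\xi,z)\Bigr)\le e^{\lambda_u\beta_u'|D|}
\qquad(u\in\cT,\ D\subset I_0).
\end{equation}

Call a block $z$ \emph{good at $\xi$} if
\[
\sum_{s\in(t+F)\cap J}u_s(\xi,z)\le3\eps_u|F|
\]
for all $(u,F)\in\cC$, $t\in\Z$ and intervals $J\subset I_0$. Otherwise call it \emph{bad at $\xi$}. For each $(u,F)$, at most $27L^3$ pairs $(t,J)$ give a non-empty sum. By Markov's inequality and \eqref{eq-sample}, each of these conditions fails with $P_\xi$-probability at most $\exp(-\lambda_u\eps_u|F|)$. By balance, the same bound holds for $Y$ conditionally on $\cG_{-20r}$. So \eqref{eq-union} gives
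\begin{equation}\label{eq-bad}
P_\xi(z\text{ is bad at }\xi)\le1/L,\qquad
\PP(Y\text{ is bad at }\omega\mid\cG_{-20r})\le1/L .
\end{equation}
Let $P_\xi^*$ be $P_\xi$ conditioned on the blocks that are good at $\xi$.

\smallskip
\emph{Step 2: the alarm.}
We define an event $\mathcal A\in\cG_{-20r}$ with $\PP(\mathcal A)\le1/L$. In case (a), let $\mathcal A$ be empty.

In case (b), for $w\in\cW_k$ and $s\in[0,2L]$, let $m_{w,s}(\xi)$ be the $P_\xi$-probability that the block spells $w$ on $[s,s+k-1]$. This function is continuous. It is the image of $\EE(1_w(\sigma^sy)\mid\omega)$ under the operator
\[
R\phi=\sum_\alpha\rho_\alpha\,\frac{\int\phi\rho_\alpha\,d\nu}{\int\rho_\alpha\,d\nu}.
\]
The operator $R$ is a contraction of $L^1(\nu)$. As the diameters of the supports tend to zero, $R\phi\to\phi$ uniformly for continuous $\phi$, and hence in $L^1(\nu)$ for all $\phi\in L^1(\nu)$. Moreover, by the reverse martingale theorem,
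\[
\EE(1_w(\sigma^sy)\mid\cG_{-g_0})\longrightarrow\EE(1_w(\sigma^sy)\mid\omega)\quad\text{in }L^1\text{ as }g_0\to\infty .
\]
There are finitely many pairs $(w,s)$. So we may choose the partition of unity fine enough, and $g_0\ge20r$ large enough, that the event
\[
\mathcal A=\Bigl\{\bigl|\EE(1_w(\sigma^sy)\mid\cG_{-g_0})-m_{w,s}(\omega)\bigr|>\frac1{4r}\ \text{ for some }w,s\Bigr\}
\]
has probability at most $1/L$. In both cases, put $\mathcal A_t=\tau^{-t}\mathcal A$.

\smallskip
\emph{Step 3: the construction.}
Adjoin an $L$-renewal set $\{a_i\}$ and an i.i.d.\ sequence $(U_t)$, uniform on $[0,1]$, independent of each other and of $V$. Use $U_{a_i}$ to draw a block $z^i$ with law $P^*_{S^{a_i}\omega}$. Put
\[
v^i=\begin{cases}
Y^{a_i},&\text{if $\mathcal A_{a_i}$ does not occur and $Y^{a_i}$ is good at $S^{a_i}\omega$},\\
z^i,&\text{otherwise}.
\end{cases}
\]
We place $v^i$ on the interval $a_i+I$. Thus $u_t(\omega,v^i)$ is defined for $t\in a_i+I_0$.

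The labels of $v^i$ are almost surely admissible, because every block of positive $P_\xi$-probability occurs as a value of $Y$ with positive probability. Both $v^{i-1}$ and $v^i$ are defined on $[a_i-r,a_i+2r]$. By Lemma~\ref{lem-free}, there is a least site $c_i\in[a_i,a_i+r]$ that is free for both. We call $c_i$ a \emph{cut}.

On $[c_i,c_{i+1}-1]$, copy the first $k$ coordinates of $y'$ and the labels $\kappa'$ from $v^i$, except that $\kappa'_{c_i}=n+1$. The other coordinates of $y'$ are those of $y$. The construction commutes with the shift. The value $(y_t',\kappa_t')$ is determined by $y_t$ and the pairs $(a_i,v^i)$ with $a_i\le t$. So $(y',\kappa')$ is adapted to the filtration
\[
\cG_t'=\cG_{t+5L}\vee\sigma\bigl(\{a_i\}\cap(-\infty,t+5L],\ (U_s)_{s\le t+5L}\bigr).
\]

\smallskip
\emph{Step 4: proof of (1) and (2).}
Consecutive cuts are at least $L-r\ge50M_{n+1}$ apart. This gives (A1) and (A2) for $j=n+1$. Let $j\le n$. Two consecutive sites with label at least $j$ lie in a common interval $[c_i,c_{i+1}]$. So (A1) follows from the admissibility of $v^i$ and the freeness of the cuts. Two sites as in (A2) lie strictly between the same two cuts, so (A2) is inherited from $v^i$.

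Condition on the renewal set. At most two intervals $[a_i,a_{i+1}+r]$ meet $[0,k-1]$. For each of them, $v^i\ne Y^{a_i}$ has probability at most $2/L$. Hence $\PP(y_0'\ne y_0)\le4/L\le1/r$, which proves (1).

Now let $J$ be an interval as in the definition of control for $(y',\kappa')$, at a level $j\le n+1$. No cut lies strictly between $\min J$ and $\max J+k(u)$. So all the symbols and labels involved come from one block $v^i$, and $J\subset a_i+I_0$. If $j=n+1$, the required bound holds because $v^i$ is good at $S^{a_i}\omega$.

Suppose that $j\le n$. If $v^i=Y^{a_i}$, the bound is inherited from $y$. Otherwise, put $\xi=S^{a_i}\omega$. Then $P_\xi(z^i)>0$, so for some $\alpha$ with $\rho_\alpha(\xi)>0$, the event $\{Y=z^i,\ \rho_\alpha(\omega)>0\}$ on $V$ has positive probability. Hence the block $z^i$ satisfies the bound $\theta|F|$ at some $\xi'$ with $\rho_\alpha(\xi')>0$. By \eqref{eq-mesh}, it satisfies the bound $(\theta+1/r)|F|$ at $\xi$. This proves (2).

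\smallskip
\emph{Step 5: proof of (3).}
Fix $u\in\cT$ and a finite set $D\subset[0,\infty)$. Write $\lambda=\lambda_u$ and $\beta'=\beta_u'$. We first condition on the whole renewal set, as well as on $\cG'_{-20L}$.

Call $i$ \emph{critical} if $D$ meets $[a_i-r,a_i+r]$, and let $\chi$ be the number of critical indices. For $t\in D\cap[c_i,c_{i+1}-1]$ we have $u_t(\omega,y')=u_t(\omega,v^i)$, unless $t+k(u)>c_{i+1}$. The exception occurs for at most $k(u)$ values of $t$, and only if $i+1$ is critical. Since $\exp(2\lambda k(u)/3)<2$, it follows that
\begin{equation}\label{eq-cuts}
\exp\Bigl(\frac\lambda3\sum_{t\in D}u_t(\omega,y')\Bigr)
\le2^\chi\sum_{(b_i)}\ \prod_i\Xi_i^{1/3},
\end{equation}
where
\[
\Xi_i=\exp\Bigl(\lambda\sum_{t\in D_i}u_t(\omega,v^i)\Bigr),\qquad D_i=D\cap[b_i,b_{i+1}-1].
\]
Here $(b_i)$ runs over the $(r+1)^\chi$ sequences with $b_i\in[a_i,a_i+r]$ for critical $i$ and $b_i=a_i$ for the other $i$. Indeed, moving a non-critical cut to $a_i$ does not change the sets $D_i$.

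Fix $(b_i)$. The sets $D_i$ are now non-random and partition $D$. If $D_i$ is empty, then $\Xi_i=1$. Otherwise $a_i>-2L-r$, and we claim that
\begin{equation}\label{eq-oneblock}
\EE\bigl(\Xi_i\bigm|\cG_{a_i-20r},\ (U_s)_{s<a_i}\bigr)\le(1-1/L)^{-1}e^{\lambda\beta'|D_i|}.
\end{equation}
The event $\mathcal A_{a_i}$ is measurable for this conditioning. If it occurs, then $v^i=z^i$, and \eqref{eq-oneblock} follows from \eqref{eq-sample} and \eqref{eq-bad}. Suppose that it does not occur. By balance, the event that $Y^{a_i}$ is good contributes at most $e^{\lambda\beta'|D_i|}$. The event that it is bad has conditional probability at most $1/L$, and $z^i$ is drawn independently of it. So this event contributes at most $L^{-1}(1-1/L)^{-1}e^{\lambda\beta'|D_i|}$. The two contributions add up to the right side of \eqref{eq-oneblock}.

If $i'\le i-3$, then $a_{i'}+2L+2r\le a_i-20r$. So $\Xi_{i'}$ is measurable for the conditioning in \eqref{eq-oneblock}. Since $a_i-20r>-15L$, that conditioning also contains the information in $\cG'_{-20L}$. The bounds \eqref{eq-oneblock} therefore multiply along each residue class of $i$ modulo $3$. At most $|D|$ of the sets $D_i$ are non-empty. H\"older's inequality over the three classes gives
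\[
\EE\prod_i\Xi_i^{1/3}\le\exp\Bigl(\frac{\lambda\beta'|D|}3+\frac{|D|}L\Bigr).
\]

Insert this in \eqref{eq-cuts}, and average over the renewal set using Lemma~\ref{lem-hits} with $Q=2(r+1)\le4r$. We obtain
\[
\EE\Bigl(\exp\Bigl(\frac\lambda3\sum_{t\in D}u_t(\omega,y')\Bigr)\Bigm|\cG'_{-20L}\Bigr)
\le\exp\Bigl(\frac{\lambda|D|}3\Bigl(\beta'+\frac{75r^2}{\lambda L}\Bigr)\Bigr).
\]
By \eqref{eq-param}, $75r^2/(\lambda L)\le75r^{-16}\le1/(2r)$. This proves (3).

\smallskip
\emph{Step 6: proof of (a) and (b).}
In case (a) there are no alarms. The processes $y$ and $y'$ agree on $[0,k-1]$ unless one of the at most two blocks $Y^{a_i}$ considered in Step 4 is bad. By \eqref{eq-bad}, this has probability at most $2/L$ conditionally on $\cG'_{-20L}$, and hence also conditionally on $\cG'_{-g'}$. Furthermore, $\cG'_{-g'}$ is contained in the join of $\cG_{-g}$ with a $\sigma$-algebra independent of $V$. Therefore
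\[
\EE(u_0(\omega,y')\mid\cG'_{-g'})\le b+4/L\le b+1/r .
\]

In case (b), let $a=a_i$ be the largest renewal point that is at most $0$. Put
\[
\varphi_w(\xi)=\EE\,m_{w,-a}(S^a\xi),
\]
where the expectation is over the stationary renewal set. This is a continuous function with values in $[0,1]$. Let $\mathcal Z$ be the event that some renewal point lies in $[-r,r]$, so that $\PP(\mathcal Z)\le3r/L$. Outside $\mathcal Z$, the first $k$ coordinates of $y'$ on $[0,k-1]$ are copied from $v^i$.

Condition on the renewal set, on $\cG_{a-g_0}$ and on $(U_s)_{s<a}$. If $\mathcal A_a$ occurs, the probability that $v^i$ spells $w$ on $[0,k-1]$ is within $1/L$ of $m_{w,-a}(S^a\omega)$, by \eqref{eq-bad}. If $\mathcal A_a$ does not occur, it is within $1/L+1/(4r)$ of the same number, by \eqref{eq-bad} and the definition of $\mathcal A$. So, for $g\ge g_0+8L$,
\[
\bigl|\EE(1_w(y')\mid\cG'_{-g},\{a_j\})-m_{w,-a}(S^a\omega)\bigr|\le\frac1L+\frac1{4r}+1_{\mathcal Z}.
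\]
The renewal set comes from a mixing finite Markov chain. Hence, for large $g$, the law of its restriction to $[-2L,r]$ given $\cG'_{-g}$ is almost surely within $1/(8r)$ of the stationary law in total variation. Averaging over the renewal set gives
\[
\bigl|\EE(1_w(y')\mid\cG'_{-g})-\varphi_w(\omega)\bigr|\le\frac1L+\frac1{4r}+\frac{3r}L+\frac2{8r}\le\frac1r .
\]
This proves (b).
\end{proof}

\section{Proof of Theorem \ref{thm-A}}\label{sec-proof}

We first construct a small random perturbation of a given process that satisfies \eqref{eq-main}. We then restore the isomorphism class.

\begin{prop}\label{prop-perturb}
Let $x$ be an $A$-valued process on $V$ that is adapted to a filtration. Let $\eta_1,\eta_2,\dots$ be positive numbers and let $\cF_1,\cF_2,\dots$ be tempered families. Then, on the product of $V$ with a Bernoulli system, there is an $A$-valued process $y$ such that
\[
\PP(y_0^i\ne x_0^i)\le\eta_i\qquad(i\ge1)
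\]
and the following holds. Let $X_0\subset\Omega\times A^\Z$ be the support of the law of $(\omega,y)$, with the map $S\times\sigma$ and the projection $\Pi$ to $\Omega$. Then every $f\in C(X_0)$ has a continuous conditional expectation $Ef$ on $\Omega$ and satisfies \eqref{eq-main} on $X_0$.
\end{prop}

\begin{proof}
Put $\eps_k=2^{-k}/|\cW_k|$, and let $\psi_1,\psi_2,\dots$ be dense in the unit ball of the real continuous functions on $\Omega$.

We apply Proposition~\ref{prop-step} repeatedly, obtaining processes $(y^{(n)},\kappa^{(n)})$ at successive levels $n$. The applications are grouped into stages. Stage $k$ uses the parameter $k$ and starts at a level $n_k$ with
\begin{equation}\label{eq-start}
L_{n_k}\ge\max(k,\ 100/\eps_k,\ 2/\eta_k).
\end{equation}
In particular,
\begin{equation}\label{eq-sum}
\sum_{n\ge n_k}1/L_n\le\min(\eps_k/50,\ \eta_k).
\end{equation}
Choose $n_1$ satisfying \eqref{eq-start}. Start with $y^{(n_1)}=x$, with $\kappa^{(n_1)}=0$, and with $\cT$ and $\cC$ empty.

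Once a test $u$ has been put in $\cT$, it stays there. Its parameter $\eps_u$ is fixed. In passing from level $n$ to level $n+1$, we divide $\lambda_u$ by $3$ and add $1/L_n$ to $\beta_u$, as in conclusion (3). Stage $k$ has three parts.

\smallskip
\emph{Part 1.}
Apply Proposition~\ref{prop-step} once, at level $n_k$, with option (b). Using the resulting functions $\varphi_w$, let $\cT_k$ consist of the tests of order $k$
\[
\pm\psi_l(\xi)\bigl(1_w(y)-\varphi_w(\xi)\bigr),\qquad l\le k,\ w\in\cW_k .
\]
For some $g$, each $u\in\cT_k$ satisfies $\EE(u_0\mid\cG_{-g})\le1/L_{n_k}$, for the new process and its filtration. We do not yet put these tests in $\cT$.

\smallskip
\emph{Part 2.}
Use option (a) for the rest of the stage. In passing from level $n$ to level $n+1$, the bound on $\EE(u_0\mid\cG_{-g})$ grows by at most $1/L_n$, and $g$ is replaced by $\max(g+5L_{n+1},20L_{n+1})$. Eventually $g\le15L_{n+1}$, since $\sum_{j\le n}L_j=o(L_{n+1})$. So, by \eqref{eq-sum}, we reach a level $n_k'$ at which
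\[
\EE(u_0\mid\cG_{-20L_{n_k'}})\le\eps_k/50\qquad(u\in\cT_k).
\]
By Lemma~\ref{lem-Azuma}, the current process is $(\lambda_u,\eps_k,20L_{n_k'})$-balanced for each $u\in\cT_k$, with
\[
\lambda_u=\frac{\eps_k}{21L_{n_k'}} .
\]
We now put these tests in $\cT$, with $\eps_u=\beta_u=\eps_k$. Condition \eqref{eq-param} holds at this level by \eqref{eq-start}. It holds at all later levels by \eqref{eq-sum} and the growth of $L_n$. At each level $n\ge n_k'$, the parameter $\lambda_u$ has the form $c_k3^{-n}$, where $c_k>0$ is now fixed.

\smallskip
\emph{Part 3.}
Put
\[
\mathcal E_{k,n}=\{F\in\cF_1\cup\dots\cup\cF_k:\ M_n<2\|F\|\le M_{n+1}\}.
\]
Since the families are tempered, there is $C=C(k)$ such that $|\mathcal E_{k,n}|\le L_{n+1}^C$ and $|F|\ge(M_n/2)^{1/C}-1$ for all $F\in\mathcal E_{k,n}$. As $L_n=L_0^{20^n}$, there is $m_k\ge n_k'$ such that, for all $n\ge m_k$,
\[
27L_{n+1}^3\,|\cT_k|\sum_{F\in\mathcal E_{k,n}}\exp(-c_k3^{-n}\eps_k|F|)\le2^{-k}/L_{n+1}.
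\]
In every later passage from a level $n\ge m_k$ to the level $n+1$, whichever stage it belongs to, we include $\cT_k\times\mathcal E_{k,n}$ in $\cC$. Summing over $k$ shows that \eqref{eq-union} always holds. We end the stage at a level $n_{k+1}\ge m_k$ that satisfies \eqref{eq-start} for $k+1$.

\smallskip
This completes the construction. All the processes are defined on the product of $V$ with a countable product of Bernoulli systems. The $i$-th coordinate is not changed before stage $i$. By conclusion (1), \eqref{eq-sum} and the Borel--Cantelli lemma, each coordinate of $y_t^{(n)}$ is almost surely eventually constant in $n$. The limit process $y$ satisfies $\PP(y_0^i\ne x_0^i)\le\eta_i$.

Let $u\in\cT_k$ and $F\in\mathcal E_{k,n}$, where $n\ge m_k$. By conclusion (2) and \eqref{eq-sum}, all processes from level $n+1$ on control $(u,F)$ at level $n+1$ with bound $4\eps_k$. Apply Lemma~\ref{lem-control} to $u$ and to $-u$, and pass to the limit. We find that
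\begin{equation}\label{eq-everywhere}
\Bigl|\sum_{s\in F}u_s(\omega,y)\Bigr|\le12\eps_k|F|+2k
\end{equation}
almost surely, for all $F\in\cF_1\cup\dots\cup\cF_k$ with $2\|F\|>M_{m_k}$. This is a closed condition, so it holds at every point of $X_0$. Next, apply the balance property with $D=\{0\}$, together with Jensen's inequality, and pass to the limit. This gives
\begin{equation}\label{eq-mean}
|\EE(u_0(\omega,y)\mid\omega)|\le2\eps_k\qquad(u\in\cT_k).
\end{equation}

Finally, let $f(\xi,y)=\psi_l(\xi)f_0(y)$, where $f_0$ is real, $|f_0|\le1$, and $f_0$ depends on finitely many coordinates of finitely many $y_t$ with $t\ge0$. For all large $k$ we can write $f_0=\sum_{w\in\cW_k}f_0(w)1_w$. Put
\[
f_k=\psi_l\sum_{w\in\cW_k}f_0(w)\varphi_w\in C(\Omega).
\]
Then $f-f_k\circ\Pi$ is a combination of $|\cW_k|$ tests from $\cT_k$ with coefficients in $[-1,1]$. By \eqref{eq-mean},
\[
\|\EE(f\mid\omega)-f_k\|_{L^\infty(\nu)}\le2\cdot2^{-k}.
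\]
Since $\nu$ has full support, the $f_k$ converge uniformly to a continuous version $Ef$ of $\EE(f\mid\omega)$, and $\|Ef-f_k\|_\infty\le2\cdot2^{-k}$. By \eqref{eq-everywhere}, for $i\le k$,
\[
\limsup_{F\in\cF_i,\ |F|\to\infty}\ \sup_{X_0}\bigl|A_Ff-A_F(Ef)\circ\Pi\bigr|\le14\cdot2^{-k}.
\]
Letting $k\to\infty$ proves the assertion for $f$.

The functions for which the assertion holds form a closed, shift-invariant linear subspace of $C(X_0)$. By the Stone--Weierstrass theorem, the shifts of the functions $f$ just considered span a dense subspace. So the assertion holds for all of $C(X_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
If $h(\mathbf X)=0$, take $X=\Omega$. Assume that $h(\mathbf X)>0$. We may suppose that $\cF_1$ is the family of the intervals $[1,N]$.

By Theorem~\ref{thm-Austin}, $\mathbf X\cong\mathbf Z\times\mathbf B$, where $h(\mathbf Z)<\infty$ and $\mathbf B$ is a non-trivial Bernoulli system. The Pinsker factor of $\mathbf X$ is a factor of $\mathbf Z$. Let $\omega\colon\mathbf Z\to\Omega$ be the corresponding map, and let $(\gamma_t)$ be a generating process for $\mathbf Z$ with values in a finite set $\Gamma$.

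Define a process $x$ as follows. For odd $i$, put $A_i=\Gamma$ and $x_t^i=\gamma_t$. For even $i$, put $A_i=\{0,1\}$, and let the $x_t^i$ be independent fair bits, independent of $\mathbf Z$. Then $\cG_t=\sigma(x_s:s\le t)$ is a filtration, because the past tail of $\gamma$ is $\sigma(\omega)$. Choose $\eta_i\in(0,1/2)$ so that
\begin{equation}\label{eq-eta}
\sum_i\bigl(H(\eta_i)+\eta_i\log|\Gamma|\bigr)<\min(1,h(\mathbf B)).
\end{equation}
Let $y$ and $X_0$ be given by Proposition~\ref{prop-perturb}. The process $y$ is defined on the product of $\mathbf Z$ with a Bernoulli system.

By \eqref{eq-main} for $\cF_1$ and the unique ergodicity of $(\Omega,S)$, the Birkhoff averages of every continuous function on $X_0$ converge uniformly to a constant. So $X_0$ is uniquely ergodic. It is the support of its invariant measure, so it is also minimal.

Since $\eta_i\to0$, the variables $y_t^i$ converge to $\gamma_t$ in probability along the odd $i$. Thus the factor generated by the odd coordinates of $y$ contains $\mathbf Z$. By Fano's inequality and \eqref{eq-eta}, its entropy is less than $h(\mathbf Z)+h(\mathbf B)=h(\mathbf X)$, and in particular it is finite. By the same inequality, the first $m$ even coordinates of $y$ have entropy at least $m\log2-1$. So $y$ has infinite entropy.

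For a countable family $\cK$ of clopen subsets of $A^\Z$, let $h(\cK)$ be the entropy of the factor of $y$ that it generates. Let $\cK_0$ consist of the cylinder sets in the odd coordinates. We claim that $h(\cK)=h(\mathbf X)$ for some $\cK\supset\cK_0$. If $h(\mathbf X)=\infty$, take all the clopen sets.

Suppose that $h(\mathbf X)<\infty$, that $h(\cK_j)<h(\mathbf X)$, and let $\delta=2^{-j}$. There is a finite clopen partition whose process has entropy greater than $h(\mathbf X)$. The law of $y$ has no atoms. So we may refine this partition until each of its elements has measure $\eta$ with $H(\eta)<\delta$. Add these elements to $\cK_j$ one at a time. Each addition raises the entropy by less than $\delta$. Stopping just before the entropy reaches $h(\mathbf X)$, we obtain $\cK_{j+1}\supset\cK_j$ with
\[
h(\mathbf X)-\delta\le h(\cK_{j+1})<h(\mathbf X).
\]
Then $\cK=\bigcup_j\cK_j$ has entropy $h(\mathbf X)$, which proves the claim.

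Let $(X,T)$ be the image of $X_0$ under the continuous equivariant map
\[
(\xi,y)\longmapsto\bigl(\xi,\ (1_K(\sigma^ty))_{K\in\cK,\,t\in\Z}\bigr),
\]
and let $\Pi$ be its projection to $\Omega$. As a topological factor of $X_0$ over $\Omega$, this system is strictly ergodic, has continuous conditional expectations, and satisfies \eqref{eq-main}.

As a measure preserving system, $X$ is a factor of the product of $\mathbf Z$ with a Bernoulli system, and it contains $\mathbf Z$. By Theorem~\ref{thm-Thouvenot}, it is isomorphic over $\mathbf Z$ to $\mathbf Z\times\mathbf B'$, with $\mathbf B'$ Bernoulli. Its entropy is $h(\mathbf X)$, and $h(\mathbf Z)<\infty$. So $h(\mathbf B')=h(\mathbf B)$, and $\mathbf B'\cong\mathbf B$ by Ornstein's theorem. Hence $(X,T)$ is a model of $\mathbf X$, and $\Pi$ represents the Pinsker factor.
\end{proof}

\section{Examples of tempered families and applications}\label{sec-ex}

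\subsection{Kolmogorov systems}

\begin{proof}[Proof of Theorem~\ref{thm-K}]
Here $\Omega$ is a point, so $Ef=\int f\,d\mu$. It remains to choose the families.

Let $q\in\Z[n]$ be non-constant, and choose $n_0\ge1$ so that $|q|$ is strictly increasing on $[n_0,\infty)$. As $N$ varies, the non-empty sets of each of the forms
\begin{gather*}
\{q(n):n_0\le n\le N\},\qquad\{q(p):n_0\le p\le N\},\\
F_N^{\pm}=\{q(n):n_0\le n\le N,\ \boldsymbol\mu(n)=\pm1\}
\end{gather*}
make up a tempered family. Indeed, the primes, and the sets on which $\boldsymbol\mu$ equals $1$ or $-1$, are enumerated by sequences of polynomial growth.

For an integer $m\ge1$, consider the sets $\{\lfloor n^c\rfloor:1\le n\le N\}$ with $N\ge1$ and real $c\in[1,m]$. Such a set $F$ has $N$ elements, and $N\le\|F\|\le N^m$. Each $\lfloor n^c\rfloor$ is non-decreasing in $c$ and takes at most $N^m$ values. So at most $N^{m+1}$ different sets occur for a given $N$, and this family is tempered.

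We have listed countably many families. Apply Theorem~\ref{thm-A} to them. The omitted terms $n<n_0$ do not affect the limits, so the first assertion follows. For the second, uniformly in $x$,
\begin{align*}
\frac1N\sum_{n\le N}\boldsymbol\mu(n)f(T^{q(n)}x)
&=\frac{|F_N^+|}NA_{F_N^+}f(x)-\frac{|F_N^-|}NA_{F_N^-}f(x)+o(1)\\
&=\Bigl(\frac1N\sum_{n\le N}\boldsymbol\mu(n)\Bigr)\int f\,d\mu+o(1).
\end{align*}
This tends to zero by the classical prime number theorem.
\end{proof}

\begin{rem}
\upshape
The model must be allowed to depend on the families. In a minimal TDS with more than one point, take a non-empty open set that is not dense. The visits of any orbit to this set form a sequence with bounded gaps, and that orbit is not equidistributed along this sequence.
\end{rem}

\subsection{Systems with a non-trivial Pinsker factor}

\begin{proof}[Proof of Theorem~\ref{thm-PNT}]
Apply Theorem~\ref{thm-A} to a model $(\Omega,S)$ of the Pinsker factor that satisfies a PNT, and to the family of the sets $F_N=\{p:p\le N\}$. For $f\in C(X)$ and $x\in X$, the averages $A_{F_N}(Ef)(\Pi x)$ converge, because $Ef$ is continuous. By \eqref{eq-main}, the averages $A_{F_N}f(x)$ converge to the same limit.
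\end{proof}

The same proof applies to any sequence of polynomial growth in place of the primes. It also shows that uniform convergence on $\Omega$ lifts to uniform convergence on $X$.

\begin{proof}[Proof of Corollary~\ref{cor-ex}]
An ergodic system with discrete spectrum has a minimal rotation of a compact abelian group as a strictly ergodic model. This rotation satisfies a PNT: for characters this follows from Vinogradov's theorem and the prime number theorem in arithmetic progressions, and the characters span a dense subspace of the continuous functions. An ergodic nilsystem is strictly ergodic and satisfies a PNT by \cite{GT,E}. A uniquely ergodic skew product $(x,y)\mapsto(x+\alpha,y+g(x))$ on $\mathbb T^2$, with $g$ real-analytic of mean zero, is strictly ergodic and satisfies a PNT by the main theorem of \cite{KLR}. In each case Theorem~\ref{thm-PNT} applies.
\end{proof}

\end{document}
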